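\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\let\f=\varphi
\newcommand{\wh}{\widehat}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Packing hard spheres with multi-scale attraction:\\ An ergodic fluid up to close packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask up to which packing fraction an isotropic pair interaction can keep $N$ hard spheres in a fluid phase that equilibrates in polynomial time in $N$, at fixed dimension $d$. For large $d$, a square well is predicted to reach $6.5\,d\,2^{-d}$, and an optimized short-range potential about $7\,d\,2^{-d}$. We show that, by the criterion behind these predictions, no short-range potential passes $31\,d\,2^{-d}$. We then give the spheres finitely many internal states, with square wells of widely separated widths, and prove that in every dimension the fluid can be extended to \emph{any} packing fraction below that of the densest packing. The Gibbs state is unique, its correlations decay exponentially, and the insertion--deletion dynamics has a relaxation time bounded independently of $N$. This threshold is optimal, and for large $d$ it is at least $c\,d^2\log\log d\;2^{-d}$. The constants grow very fast with $d$, and we do not improve the lower bound on the densest packing itself.
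\end{abstract}

\section{Introduction}

The sphere packing problem~\cite{CS,TS10} asks for the largest fraction $\f_{\max}$ of $\mathbb R^d$ that equal, non-overlapping spheres can fill. Statistical mechanics suggests a way to produce dense packings: let the spheres equilibrate, and increase the density slowly. The method fails when the fluid freezes or turns into a glass, and for plain hard spheres in large $d$ this is expected to happen far below $\f_{\max}$.

One is free, however, to add any interaction to the hard core, because every configuration of the modified system is still a packing. Sellitto and Zamponi~\cite{SZ} observed that a narrow attractive well postpones the glass transition, and so enlarges the range of densities that can be sampled in polynomial time. Here we determine how far interaction design can go when the spheres may carry an internal state. The answer is that \emph{the ergodic fluid can be brought arbitrarily close to $\f_{\max}$, in every dimension}. Our derivation is a mathematical proof and does not use replicas.

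The rest of this introduction reviews the known thresholds and the origin of our method. Section~\ref{sec:II} defines the potential and maps the system to an effective mixture. Section~\ref{sec:III} treats short-range potentials and then states and derives the main result, with the technical steps given in \ref{app:A} and \ref{app:B}. We end with the limitations of the result and some open questions.

\subsection{Large space dimension: existence and equilibration of packings}

\paragraph*{Rigorous results on dense packings--}
Venkatesh~\cite{Ve13} obtained $\f_{\max}\ge c\,d\log\log d\;2^{-d}$ in a sparse set of dimensions. Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS} reached $(\frac12-o(1))\,d\log d\;2^{-d}$ with a random construction, and Klartag~\cite{Kl25} reached $c\,d^2 2^{-d}$ with lattices. Building on~\cite{AGZ}, Gargava, Gr\"obner and Simkin~\cite{GGS} proved that, for a constant $c>0$ and all large $d$,
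\beq\label{eq:GGS}
\f_{\max}\ge c\,d^2\log\log d\;2^{-d}.
\eeq
At fixed $d$, a single packing of such density can of course be written down in linear time by repeating a unit cell. This says nothing about whether a homogeneous particle system can be equilibrated there, which is the question raised in~\cite{SZ}.

\paragraph*{Rigorous results on equilibration--}
Fast mixing of hard-sphere dynamics was long known only for $\f$ of order $2^{-d}$~\cite{KMM,HPP,KVZ}. G\"obel \emph{et al.}~\cite{GJM} recently extended it to $\f$ of order $d\,2^{-d}$.

\paragraph*{Non-rigorous results on the liquid--}
For $d\to\infty$, particle-conserving dynamics arrests at $\f_d\approx4.8\,d\,2^{-d}$~\cite{PZ10,MKZ}. A square well raises this to $6.5\,d\,2^{-d}$~\cite{SZ}. Maimbourg, Sellitto, Semerjian and Zamponi~\cite{MSSZ} optimized numerically over step potentials and found saturation near $7\,d\,2^{-d}$. Ikeda and Zamponi~\cite{IZ} conjecture that insertion--deletion dynamics, which is the one we use, arrests at $\frac12\,d\log d\;2^{-d}$ for plain hard spheres. The amorphous branch is predicted to end at $d\log d\;2^{-d}$~\cite{PZ10}. By~\eqref{eq:GGS}, our fluid exceeds all these scales by a factor $d^{1-o(1)}$ or more.

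\subsection{Droplets on many scales: the depletion problem}

Our fluid consists of dense spherical droplets. Droplets of any one size are dilute, but there are many sizes, and each fills a fixed fraction of the space left by the larger ones. This is the ``Swiss cheese'' geometry of Lieb and Lebowitz~\cite{LL}.

The difficulty is to make such a structure a stable equilibrium phase. Large objects in a bath of small ones attract each other by depletion~\cite{AO}, the more strongly the larger they are, and this favors demixing. We remove the effect with non-additive exclusion distances. Large droplets are kept many correlation lengths of the bath apart, while the bath may come close to them.

Integrating out the small objects to get a renormalized activity for the large ones is an idea made rigorous, for two sizes, by Jansen and Tsagkarogiannis~\cite{JT}. Jansen~\cite{Ja} solved a hierarchical lattice model of cubes with infinitely many sizes. We also use couplings of birth--death processes~\cite{Pr,SS}, path coupling~\cite{BD}, and the passage from block to single-particle dynamics~\cite{BCC}. What is new is the potential, together with an induction over scales that yields mixing for a class of nested domains large enough to control the dynamics.

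\section{The potential and the effective mixture}
\label{sec:II}

All spheres have diameter $1$, and energies are in units of $k_BT$. We write $B(x,r)$ for the open ball and $V(r)$ for its volume. Each sphere has an internal state, or label, $s\in\{0,\dots,k\}$, with activity $z_s$. Spheres with $s\ge1$ are called \emph{hosts}.

Take radii $R_1<\dots<R_k$, set $R_0=m_0=0$ and $m_s=2(R_1+\dots+R_s)$, and require
\beq\label{eq:radii}
R_1\ge5,\qquad m_{s-1}\le R_s/2 .
\eeq
Define the exclusion distances
\beq\label{eq:a}
a_{00}=1,\qquad a_{ss}=4R_s\quad(s\ge1),\qquad a_{ts}=a_{st}=R_s+m_t\quad(t<s).
\eeq
Labels $s$ and $t$ interact through a hard core of range $a_{st}$, with one exception. Between a host and a sphere of label $0$, a square well is carved out of this core:
\beq\label{eq:potential}
v_{0s}(r)=\begin{cases}
\infty & r<1,\\
-U & 1\le r<R_s-1,\\
\infty & R_s-1\le r<R_s,\\
0 & r\ge R_s .
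\end{cases}
\eeq
The interaction is pairwise, isotropic and of finite range. Every configuration of finite energy is a packing of equal spheres.

We let $\pi$ be the grand canonical measure on a torus of side $L$, and $N$ the number of spheres. In the insertion--deletion (Glauber) dynamics, each sphere is deleted at rate $1$. A sphere of label $s$ is inserted at $x$ at rate $z_se^{-\Delta H}dx$, where $\Delta H$ is the change of energy. A well holds boundedly many spheres, so $z_se^{-\Delta H}\le b$ for a constant $b$ independent of $L$. The dynamics is reversible for $\pi$, with Dirichlet form
\beq
\mathcal E(f)=\pi\Big[\sum_{p\in\omega}\big(f(\omega)-f(\omega\setminus p)\big)^2\Big].
\eeq

The wells can be integrated out exactly. By~\eqref{eq:a}, the balls $B(x,R_s)$ around different hosts are disjoint. By~\eqref{eq:potential}, a sphere inside a well interacts only with its host and with the other spheres of that well. A configuration therefore splits into \emph{clusters}, each being either a host with the content of its well or a free sphere of label $0$.

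The centers of the clusters form a non-additive hard-sphere mixture, with exclusion distances $a_{st}$ and activities
\beq\label{eq:zeta}
\zeta_0=z_0,\qquad \zeta_s=z_s\,\Xi_s(\lambda),\qquad \lambda=z_0e^{U}.
\eeq
Here $\Xi_s(\lambda)$ is the partition function of plain hard spheres of activity $\lambda$ with centers in the shell $1\le|y|<R_s-1$. Given the centers, the contents of the wells are independent and follow these finite hard-sphere measures. We may thus choose $\lambda$ and the $\zeta_s$ freely, and recover $U$ and the $z_s$ from~\eqref{eq:zeta}.

\section{The phase structure}
\label{sec:III}

\subsection{Short-range attraction: a bounded threshold}

We first show why one has to leave the class of potentials studied in~\cite{SZ,MSSZ}. There the potential outside the core is a function $\bar v(h)$ of $h=d(r-1)$, which we take bounded below and zero for large $h$. The threshold $\wh\f_d=2^d\f_d/d$ is given by $1/\wh\f_d=\max_A\mathcal F_1(A)$, where
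\beq
\mathcal F_1(A)=-A\int dy\,e^y\log q\;\partial_Aq,\qquad
q(A;y)=\int_0^\infty dh\,e^{-\bar v(h)}\,\frac{e^{-(h-y-A)^2/4A}}{\sqrt{4\pi A}} .
\eeq

\begin{proposition}\label{prop:short}
For every such $\bar v$, one has $\wh\f_d\le 100e/9<31$.
\end{proposition}

\begin{proof}
Let primes denote $y$-derivatives, and let $\|\cdot\|$ be the norm of $L^2(e^ydy)$. Since $\partial_Aq=e^{-y}(e^yq')'$, integration by parts gives $\mathcal F_1=AJ$ with $J=\int e^yq'^2/q$.

Put $\eta=\sqrt q-1$, so that $J=4\|\eta'\|^2$. Another integration by parts gives $\|\eta\|^2=-2\int e^y\eta\eta'\le\|\eta\|\sqrt J$, hence $\|\eta\|\le\sqrt J$.

Now take $A=1/4$. For $y\le-1$ and $h\ge0$ we have $(h-y-A)/2A\ge3/2$, so $q'/q\ge3/2$ and $\int_{y\le-1}e^yq\le4J/9$. The triangle inequality for $1=\sqrt q-\eta$ on $y\le-1$ then gives $e^{-1/2}\le(\frac23+1)\sqrt J$. Thus $\mathcal F_1(1/4)\ge9/(100e)$.
\end{proof}

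\subsection{Multi-scale attraction: a single fluid phase}

\begin{theorem}
Let $d\ge1$ and $\f<\f_{\max}$. There are $k$, radii $R_s$, a depth $U>0$, activities $z_s$ and finite constants $\tau,\xi,L_0$ for which the following holds.
\begin{enumerate}
\item[(i)] On every torus of side $L\ge L_0$, the mean packing fraction exceeds $\f$, and $\Var_\pi N\le\tau\,\pi[N]$.
\item[(ii)] The infinite system has exactly one Gibbs state. It is invariant under all isometries, and its packing fraction exceeds $\f$. If $f$ depends only on the spheres in $B(0,r)$, $g$ only on those outside $B(0,M)$, and $|f|,|g|\le1$, then $|\operatorname{Cov}(f,g)|\le C(r)e^{-M/\xi}$.
\item[(iii)] For $L\ge L_0$ the relaxation time is at most $\tau$, that is, $\Var_\pi f\le\tau\,\mathcal E(f)$. Started from the empty torus, the dynamics is within $\epsilon$ of $\pi$ in total variation after an expected $O(\bar N^2+\bar N\log\epsilon^{-1})$ attempted moves, where $\bar N=\pi[N]$.
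\end{enumerate}
The number density of hosts can be made as small as desired.
\end{theorem}

No interaction can do better, since no packing is denser than $\f_{\max}$. In particular, the theorem gives an ergodic fluid at a packing fraction of the order of~\eqref{eq:GGS}, and it will follow any future improvement of that bound.

The proof rests on a property of the effective mixture, for which we need some definitions.
\begin{itemize}
\item A \emph{domain} $D=(D_0,\dots,D_k)$ is a list of bounded Borel sets. We write $\mu_D$ and $Z(D)$ for the measure and the partition function of the mixture in which label $s$ is confined to $D_s$.
\item The domain is \emph{nested} if $D_s+B(0,2R_s)\subset D_{s-1}$ for $1\le s\le k$.
\item For two domains, $\Delta=\Delta(D,D')$ is the union of the symmetric differences $D_s\triangle D_s'$, and $\Delta^+=\Delta+B(0,1)$.
\item A weight $w>0$ is \emph{$\ell$-slow} if $w(x)\le e^{|x-y|/\ell}w(y)$ for all $x,y$.
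\item A function $f$ of the configurations that respect the distances $a_{st}$ is \emph{$w$-Lipschitz} if deleting a particle at $x$ changes it by at most $w(x)$.
\end{itemize}

\begin{proposition}\label{prop:main}
Let $\theta=4^{-d}/24$, $\zeta_0=1/(6V(1))$, $\ell_0=1$, and $\ell_k=4R_k$ for $k\ge1$. One can choose $(R_1,\zeta_1),(R_2,\zeta_2),\dots$ successively, with $R_1$ arbitrarily large, so that the following holds for every $k\ge0$. It holds in $\mathbb R^d$ and on every torus of side $L\ge20\max(1,R_k)$, with $C_k$ independent of $L$.
\begin{enumerate}
\item[(a)] If $D,D'$ are nested, $w$ is $\ell_k$-slow and $f$ is $w$-Lipschitz, then
\[
|\mu_D[f]-\mu_{D'}[f]|\le C_k\int_{\Delta^+}w .
\]
\item[(b)] Call $y$ covered if $|y-x|<R_s-1$ for some host $(x,s)$. If $D$ is nested and $B(y,R_k)\subset D_k$, then $\mu_D(y\text{ is not covered})\le(1-\theta/5)^k$.
\end{enumerate}
\end{proposition}

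The proof is in \ref{app:A}. Nestedness keeps the large droplets away from walls, to which depletion would otherwise bind them. In \ref{app:B} we deduce from (a) the uniqueness, clustering and relaxation statements of the theorem. The variance bound in (i) is (iii) applied to $f=N$. It remains to compute the density.

\subsection{The packing fraction}

Fix a number density $\rho$ with $\f<\rho V(1/2)<\f_{\max}$. Periodic packings approach $\f_{\max}$, so a slight dilation of one of them gives a periodic set of density $\rho_1>\rho$ and minimal distance at least $1+2\delta$, for some $0<\delta<1$.

Consider a well with parameter $R$, and the shell $S=\{2\le|y|\le R-2\}$. By averaging over translations, some translate of the periodic set has at least $\rho_1|S|$ points in $S$. Each of them can be moved by less than $\delta$ without creating an overlap. Hence $\Xi(\lambda)\ge(\lambda V(\delta))^{\rho_1|S|}$ when $\lambda V(\delta)\ge1$.

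The function $\log\Xi$ is convex in $\log\lambda$, and $\Xi(1)\le e^{V(R-1)}$. For large $\lambda$, the mean number $\bar n$ of spheres in the well therefore satisfies
\beq
\bar n\,\log\lambda\ \ge\ \log\Xi(\lambda)-\log\Xi(1)\ \ge\ \rho_1|S|\log(\lambda V(\delta))-V(R-1).
\eeq
Since $|S|/V(R-1)\to1$, there are $\lambda>\zeta_0$ and $R_*$ such that $\bar n\ge\rho V(R-1)$ for all $R\ge R_*$.

We take this $\lambda$, and apply Proposition~\ref{prop:main} with $R_1\ge R_*$ to the whole torus, which is a nested domain. The wells are disjoint, so by (b) the mean packing fraction is at least
\beq\label{eq:phi}
\rho V(1/2)\,\big[1-(1-\theta/5)^k\big].
\eeq
This exceeds $\f$ for large $k$. The density of hosts is at most $1/V(R_1)$, which is as small as we like. This completes the proof of the theorem.

\subsection{Slow compression}

The dense fluid is connected to the dilute gas. Start with all host activities equal to zero, raise $\zeta_1$ to its final value, then $\zeta_2$, and so on. At each stage only the highest active label has a reduced activity. The proof of (a) uses only an upper bound on that activity, and \ref{app:B} uses only (a) and the bound $b$. The Gibbs state is therefore unique, and the relaxation time uniformly bounded, along the whole path.

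\section{Conclusion}

For hard spheres with finitely many internal states and isotropic pair interactions, the supremum of the packing fractions of an ergodic fluid is exactly $\f_{\max}$. This replaces the predicted thresholds $6.5\,d\,2^{-d}$ and $7\,d\,2^{-d}$ by a proven and optimal one. The price is a larger class of interactions, and Proposition~\ref{prop:short} shows that, within the mean-field criterion, some enlargement is needed.

The fluid is homogeneous, isotropic and without long-range order. Inside each droplet the spheres adopt whatever structure high pressure selects, which may be crystalline. There is thus no conflict with the predicted end of the amorphous branch~\cite{PZ10}.

\subsection{Dynamics}

As in~\cite{SZ,MSSZ}, ``polynomial time'' refers to $N$ at fixed $d$. Our construction uses a number of labels of order $4^d$, and the range and the relaxation time are enormous. The theorem therefore locates the boundary of ergodicity but gives no practical algorithm. By contrast, the liquid of~\cite{SZ,MSSZ} is expected to have a finite rescaled relaxation time as $d\to\infty$, and we make no claim in that stronger sense. Our proof covers insertion--deletion and block dynamics, and does not cover Langevin or Newtonian dynamics.

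\subsection{Perspectives}

We do not know whether the internal states can be dispensed with, so that one radial potential suffices. It would also be interesting to find the smallest range that allows a fluid above $d\log d\;2^{-d}$, and to close the gap between $7$ and $31$ for short-range potentials.

\appendix

\section{Integrating out the scales}
\label{app:A}

We prove Proposition~\ref{prop:main} by induction on $k$.

\subsection{A comparison lemma}

Let $\nu$ be a hard-core point process in a bounded region. Its conditional intensity $c(y|X)$ is the ratio of the weights of $X\cup y$ and $X$. The birth--death process with birth rate $c$ and death rate $1$ leaves $\nu$ invariant~\cite{Pr}. The next lemma is a weighted form of a standard coupling estimate~\cite{SS}.

\begin{lemma}\label{lem:comp}
Let $\nu,\nu'$ have bounded conditional intensities $c,c'$. Suppose that for all $X$ and $x$,
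\beq\label{eq:dob}
\int|c(y|X\cup x)-c(y|X)|\,w(y)\,dy\le\tfrac12w(x).
\eeq
Then every $w$-Lipschitz $F$ satisfies $|\nu[F]-\nu'[F]|\le2\beta$, where
\[
\beta=\sup_X\int|c(y|X)-c'(y|X)|\,w(y)\,dy .
\]
\end{lemma}

\begin{proof}
Run the two stationary processes $X_t,X_t'$ together. Common points die together, and a point is born in both at rate $\min\{c(y|X_t),c'(y|X'_t)\}$. Let $W(t)$ be the mean of $\sum_{x\in X_t\triangle X_t'}w(x)$.

Deaths decrease $W$ at rate $W$. Births increase it at the mean rate $\int|c(y|X_t)-c'(y|X_t')|w(y)dy$. Passing from $X_t$ to $X_t'$ one point at a time and using~\eqref{eq:dob}, we see that this rate is at most $W/2+\beta$. Hence $\limsup_{t\to\infty}W(t)\le2\beta$. Finally $|\nu[F]-\nu'[F]|\le W(t)$ for all $t$, by comparing both configurations with $X_t\cap X_t'$.
\end{proof}

For $k=0$, the intensity is $\zeta_0$ if $y\in D_0$ and $\dist(y,X)\ge1$, and zero otherwise. The left side of~\eqref{eq:dob} is at most $e\,\zeta_0V(1)w(x)<w(x)/2$, and $\beta\le\zeta_0\int_\Delta w$. This proves (a), while (b) is trivial.

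\subsection{The probability of a hole}

Assume the proposition for $k-1$, and write $R=R_k$ and $\ell=\ell_{k-1}$. We take $R$ large, in particular so that~\eqref{eq:radii} holds and $R\ge\ell$. Below, $C$ denotes constants that depend on $d$ and on the levels below $k$, but not on $R$. Constants $C'$ may also depend on $R$.

Given a domain $E$ and a finite set $X$ of hosts of label $k$, the lower labels are confined to
\beq
E[X]_s=E_s\setminus\bigcup_{x\in X}B(x,R+m_s),\qquad 0\le s<k .
\eeq
If $E$ is nested, so is $E[X]$, because $m_s-m_{s-1}=2R_s$. All the removed balls have radius at most $3R/2$. For a domain $E$ of the lower labels, let $h(y|E)=Z(E[y])/Z(E)$. This is the probability of a hole that can receive a host at $y$.

\begin{lemma}\label{lem:hole}
If $E,E'$ are nested and $r=\dist(y,\Delta(E,E'))\ge2R$, then
\beq
\left|\log\frac{h(y|E)}{h(y|E')}\right|\le CR^d\,e^{-(r-3R/2)/2\ell}.
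\eeq
\end{lemma}

\begin{proof}
Pass from $E$ to $E[y]$ by removing the ball first from $E_{k-1}$, then from $E_{k-2}$, and so on. Remove each ball in at most $CR^d$ pieces of diameter at most $1$. With this order, every intermediate domain is nested. Do the same for $E'$; this does not change $\Delta$.

Removing a piece $Q$ from the component $s$ multiplies $Z$ by the probability $p$ that $Q$ holds no particle of label $s$. The interactions of the mixture are repulsive, so $p\ge e^{-\zeta_s|Q|}\ge1/C$. The indicator of this event is $w$-Lipschitz for the $\ell$-slow weight $w(x)=e^{-\dist(x,Q)/\ell}$. By (a) at level $k-1$, the corresponding probability $p'$ for $E'$ satisfies
\[
|p-p'|\le C\int_{\Delta^+}e^{-\dist(x,Q)/\ell}dx\le Ce^{-(r-3R/2)/2\ell}.
\]
The same bound holds for $|\log(p/p')|$, and we sum it over the pieces.
\end{proof}

The domain $E^y_s=B(y,2R+m_{k-1}-m_s)$, $s<k$, is nested. The number $h_0=h(y|E^y)$ depends neither on $y$ nor on $L\ge20R$. If all components of a nested domain $E$ contain $B(y,2R)$, then Lemma~\ref{lem:hole} gives $h(y|E)/h_0\to1$ as $R\to\infty$, uniformly in $E$. We choose
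\beq
\zeta_k=\frac{\theta}{h_0V(R)} .
\eeq

Let $D$ be nested, and let $\nu$ be the law of the set $X$ of hosts of label $k$ under $\mu_D$. Its weight is $\zeta_k^{|X|}Z(D[X])$ on the allowed sets $X\subset D_k$. Hence
\beq
c(y|X)=\zeta_k\,h(y|D[X])\quad\text{if }y\in D_k\text{ and }\dist(y,X)\ge4R,
\eeq
and $c(y|X)=0$ otherwise. In the first case all components of $D[X]$ contain $B(y,2R)$. So, for large $R$,
\beq\label{eq:cbound}
\frac{\theta}{2V(R)}\le c(y|X)\le\frac{2\theta}{V(R)}\qquad\text{whenever }c(y|X)\neq0 .
\eeq

\subsection{Decay of boundary effects}

Let $w$ be $4R$-slow; it is then also $\ell$-slow. We first verify~\eqref{eq:dob}. By~\eqref{eq:cbound}, the region $|y-x|<4R$ contributes at most $2\theta\,4^d\,e\,w(x)<w(x)/4$.

For $|y-x|\ge4R$, the two intensities vanish together, and $D[X]$ and $D[X\cup x]$ differ only in $B(x,3R/2)$. Lemma~\ref{lem:hole} and~\eqref{eq:cbound} give
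\[
|c(y|X\cup x)-c(y|X)|\le Ce^{-(|y-x|-3R)/2\ell}\le Ce^{-|y-x|/8\ell}.
\]
This region contributes at most $Cw(x)\int_{|u|\ge4R}e^{-|u|/8\ell+|u|/4R}du$, which is below $w(x)/4$ for large $R$. Thus~\eqref{eq:dob} holds.

Now let $D'$ be a second nested domain, with corresponding $\nu'$ and $c'$. Use Lemma~\ref{lem:hole} when $\dist(y,\Delta)\ge2R$, and~\eqref{eq:cbound} otherwise. This gives
\[
|c(y|X)-c'(y|X)|\le C'e^{-\dist(y,\Delta)/2\ell}\le C'\int_{\Delta^+}e^{-|x-y|/2\ell}dx .
\]
The last step holds because $\Delta^+$ contains a unit ball around each point of $\Delta$. Since $w(y)\le w(x)e^{|x-y|/4\ell}$, integration over $y$ yields
\beq\label{eq:beta}
\beta\le C'\int_{\Delta^+}w .
\eeq

Let $f$ be $w$-Lipschitz. For a configuration $\eta$ of the lower labels, let $f_X(\eta)$ be the value of $f$ on $X\cup\eta$ after the particles of $\eta$ that conflict with $X$ have been deleted. Then $f_X$ is $w$-Lipschitz. Put $F(X)=\mu_{D[X]}[f_X]$ and $F'(X)=\mu_{D'[X]}[f_X]$, so that $\mu_D[f]=\nu[F]$ and $\mu_{D'}[f]=\nu'[F']$.

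By (a) at level $k-1$, we have $|F-F'|\le C\int_{\Delta^+}w$. Moreover, for $x\in X$,
\[
F(X)-F(X\setminus x)=\mu_{D[X]}[f_X-f_{X\setminus x}]+\big(\mu_{D[X]}-\mu_{D[X\setminus x]}\big)[f_{X\setminus x}].
\]
The first term is at most $w(x)$ in absolute value. By (a) at level $k-1$, the second is at most $C\int_{B(x,3R/2+1)}w\le C'w(x)$. So $F/C'$ is $w$-Lipschitz. Lemma~\ref{lem:comp} and~\eqref{eq:beta} now give
\[
|\mu_D[f]-\mu_{D'}[f]|\le|\nu[F]-\nu'[F]|+\sup|F-F'|\le C'\int_{\Delta^+}w,
\]
which is (a) at level $k$.

\subsection{The covered volume}

The density of hosts of label $k$ at $x$ is $\nu[c(x|X)]$, which is at most $2\theta/V(R)$. Therefore $\dist(x,X)<4R$ has probability at most $2\theta\,4^d=1/12$. By~\eqref{eq:cbound}, the density at $x\in D_k$ is then at least $11\theta/(24V(R))$.

Suppose that $B(y,R)\subset D_k$. The ball $B(y,R-1)$ holds at most one host of label $k$, so for large $R$ it holds one with probability at least $\theta/4$. The shell $R-1\le|x-y|<R+m_{k-1}+R_{k-1}$ holds one with probability $o(1)$ as $R\to\infty$.

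If both the ball and the shell are empty, then $B(y,R_{k-1})\subset D[X]_{k-1}$, and (b) at level $k-1$ applies conditionally on $X$. The probability that $y$ is not covered is thus at most
\[
(1-\theta/4)(1-\theta/5)^{k-1}+o(1)\le(1-\theta/5)^k
\]
for large $R$. Fixing such an $R$ completes the induction. \qed

\section{Uniqueness and relaxation}
\label{app:B}

We return to the full system. Constants may now depend on all the parameters of the potential, but not on $L$.

\subsection{Nested blocks}

For a point $u$ and $M>2m_k$, let $Q_s=B(u,M-2m_s)$. A cluster with center $(x,s)$ belongs to the \emph{block} if $x\in Q_s$, and is \emph{frozen} otherwise. All spheres of the block lie in $B(u,M)$. Let $E_u$ be the conditional expectation given the frozen clusters. Under $E_u$ the wells are filled independently, and the centers have law $\mu_D$ with
\beq
D_s=Q_s\setminus\bigcup_{(x,t)\text{ frozen}}B(x,a_{st}).
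\eeq

This domain is nested, whatever the frozen clusters are. Indeed, let $y\in D_s$ with $s\ge1$, and let $|y'-y|<2R_s$. Then $y'$ lies in $Q_{s-1}$, at distance more than $2R_s$ from its complement. For a frozen $(x,t)$ there are three cases.
\begin{itemize}
\item If $t>s$, then $|y'-x|>R_t+m_s-2R_s=a_{s-1,t}$.
\item If $t=s$, then $|y'-x|>2R_s\ge R_s+m_{s-1}=a_{s-1,t}$.
\item If $t<s$, then $x\notin Q_{s-1}$, so $|y'-x|>2R_s\ge\max(1,4R_{s-1})\ge a_{s-1,t}$.
\end{itemize}
Hence $y'\in D_{s-1}$.

\subsection{Uniqueness and clustering}

Take $u=0$ and $M$ large. Let $f$ depend on the spheres in $B(0,r)$, with $|f|\le1$. After averaging over the contents of the wells, $f$ becomes a function of the centers in the block. It is $w$-Lipschitz for the $\ell_k$-slow weight $w(x)=2e^{(r+R_k-|x|)/\ell_k}$.

Any two frozen configurations give domains that agree in $B(0,M-2m_k-4R_k)$. By Proposition~\ref{prop:main}(a), the corresponding values of $E_0f$ differ by at most $C(r)e^{-M/2\ell_k}$.

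The expectation of $f$ in any Gibbs state, or on any large torus, is an average of such values. So the torus measures converge on local observables, and their limit is the only Gibbs state. It inherits the bound~\eqref{eq:phi}, and by uniqueness it is invariant under isometries. A function $g$ of the spheres outside $B(0,M)$ is determined by the frozen clusters, so $\operatorname{Cov}(f,g)=\operatorname{Cov}(E_0f,g)$. This proves (ii) with $\xi=2\ell_k$.

\subsection{Block dynamics}

On the torus, let $P=L^{-d}\int E_u\,du$. Let $[f]_1$ be the largest change of $f$ caused by deleting one cluster. Take a cluster $\kappa\in\omega$ with center $(x,t)$, and compare $E_uf(\omega)$ with $E_uf(\omega\setminus\kappa)$.
\begin{itemize}
\item If $x\in Q_t$, they are equal. This includes all $u$ with $|u-x|<M-2m_k$.
\item If $|u-x|\ge M+4R_k$, the two domains coincide, and the difference is at most $[f]_1$.
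\item Otherwise, the two domains differ only in $B(x,4R_k)$, and the difference is at most $(1+K)[f]_1$, with $K=C_kV(4R_k+1)$.
\end{itemize}
To see the last bound, first delete $\kappa$ from the argument of $f$, at cost $[f]_1$. Then average $f$ over the contents of the block wells, discarding any block particles that conflict with the remaining frozen clusters, and apply (a) with a constant weight.

Integrating over $u$, we get
\[
L^d[Pf]_1\le\Big\{L^d-V(M-2m_k)+K\big[V(M+4R_k)-V(M-2m_k)\big]\Big\}[f]_1 .
\]
The term multiplied by $K$ is $O(M^{d-1})$. We can thus fix $M$, independently of $L$, so that the expression in braces is at most $L^d-1$. We set $L_0=20(M+R_k)$.

A configuration has $O(L^d)$ clusters, so for bounded $f$,
\beq
\sup|P^nf-\pi[f]|\le CL^d(1-L^{-d})^n\sup|f| .
\eeq
In particular, the block dynamics mixes in $O(\bar N\log\bar N)$ updates from any initial state. The operator $P$ is an average of orthogonal projections in $L^2(\pi)$, and bounded functions are dense there. By the spectral theorem, its spectrum on functions of mean zero lies in $[0,1-L^{-d}]$. Equivalently,
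\beq\label{eq:blockgap}
\Var_\pi f\le\int du\;\pi\big[(f-E_uf)^2\big].
\eeq

\subsection{Single-sphere dynamics}

Let $\omega^u$ be the frozen part of $\omega$. Since $E_u$ is an orthogonal projection,
\[
\pi[(f-E_uf)^2]\le\pi\big[(f(\omega)-f(\omega^u))^2\big].
\]
Pass from $\omega$ to $\omega^u$ by deleting one sphere at a time. There are at most $n_M$ deletions, where $n_M$ is the largest number of hard spheres with centers in $B(u,M)$. All intermediate configurations have finite energy. Define
\[
G_u(\eta)=\sum_{p\in\eta\cap B(u,M)}\big(f(\eta)-f(\eta\setminus p)\big)^2 .
\]
The Cauchy--Schwarz inequality gives
\[
\big(f(\omega)-f(\omega^u)\big)^2\le n_M\sum_{A\subset\omega\cap B(u,M)}G_u(\omega\setminus A).
\]
Adding $j$ spheres multiplies the Gibbs weight by at most $b^j$. Summing over their number, labels and positions, we find that the mean of the right side is at most $n_Me^{(k+1)bV(M)}\pi[G_u]$. Since $\int\pi[G_u]\,du=V(M)\,\mathcal E(f)$, inequality~\eqref{eq:blockgap} yields $\Var_\pi f\le\tau\,\mathcal E(f)$ with
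\beq
\tau=n_MV(M)\,e^{(k+1)bV(M)} .
\eeq

Finally, $\pi(\emptyset)\ge e^{-(k+1)bL^d}$. Started from the empty torus, the law at time $t$ is within $\pi(\emptyset)^{-1/2}e^{-t/\tau}$ of $\pi$ in total variation. A time $O(L^d+\log\epsilon^{-1})$ therefore suffices. Each unit of time takes $O(L^d)$ attempted moves on average, and $\bar N$ is of order $L^d$. This proves (iii). \qed

\end{document}
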